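\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1. #2.}\ }

\begin{document}

\title[Smoothing piecewise affine homeomorphisms]{A short proof of the diffeomorphic approximation of piecewise affine homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
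Campbell, D'Onofrio and V\'itek showed that in dimensions three and four a locally finite piecewise affine homeomorphism can be approximated by diffeomorphisms, together with its inverse, uniformly and in Sobolev norms. We give a short proof in which one formula smooths the map along simplices of every dimension. A supplementary argument extends the result to all dimensions $d\leq 7$.
\end{abstract}

\maketitle

\section{Introduction}

Piecewise affine homeomorphisms and diffeomorphisms are the two usual classes of approximating maps in nonlinear elasticity and geometric function theory. One would like to pass from the first class to the second while keeping control of derivatives; see \cite[Open Problem 2]{Hencl}. The purpose of this paper is to give a simple proof of the following theorem, which for $d=3,4$ is due to Campbell, D'Onofrio and V\'itek \cite{CDV}.

\begin{thmx}\label{Core}
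Let $f$ be a locally finite piecewise affine homeomorphism of a domain $\Omega\subset\R^d$ onto $\Delta\subset\R^d$, where $d\leq4$. Given $p,q\in[1,\infty)$ and $\varepsilon>0$, there is a $\mathcal C^\infty$-diffeomorphism $\tilde f$ of $\Omega$ onto $\Delta$ such that
\begin{gather*}
\|\tilde f-f\|_{L^\infty(\Omega)}+\|\tilde f^{-1}-f^{-1}\|_{L^\infty(\Delta)}<\varepsilon,\\
\|\tilde f-f\|_{W^{1,p}(\Omega)}+\|\tilde f^{-1}-f^{-1}\|_{W^{1,q}(\Delta)}<\varepsilon .
\end{gather*}
\end{thmx}

The planar case was settled by Mora-Corral and Pratelli \cite{MP}, and it enters the work of Hencl and Pratelli \cite{HP} on $W^{1,1}$ homeomorphisms. Campbell and Soudsk\'y \cite{CS} worked in all dimensions, but their approximations need not have smooth inverses. The proof in \cite{CDV} has separate constructions for faces, edges and vertices in $\R^3$, followed by a matching of their widths, and the changes needed in $\R^4$ are indicated. A second proof for $d=3$, without the Sobolev estimate for the inverse, is part of the recent preprint \cite[Section 2.2]{OAI} on the Ball--Evans problem. It also uses three different operations, checks that each keeps the Jacobian positive, and ends with a degree argument.

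Our proof gives at the same time the version for rearrangement invariant spaces, which is also from \cite{CDV}. The notation is recalled in Section~\ref{RI}.

\begin{thmx}\label{main}
Let $f:\Omega\to\Delta$ be as in Theorem~\ref{Core}. Let $X(\Omega)$ and $Y(\Delta)$ be rearrangement invariant Banach function spaces whose fundamental functions tend to $0$ at $0$. Given $\varepsilon>0$, there is a $\mathcal C^\infty$-diffeomorphism $\tilde f$ of $\Omega$ onto $\Delta$ such that
\begin{gather*}
\|\tilde f-f\|_{L^\infty(\Omega)}+\|\tilde f^{-1}-f^{-1}\|_{L^\infty(\Delta)}<\varepsilon,\\
\|D\tilde f-Df\|_{X(\Omega)}+\|D\tilde f^{-1}-Df^{-1}\|_{Y(\Delta)}<\varepsilon .
\end{gather*}
\end{thmx}

We use a single operation. Along a simplex the map is a homogeneous map $F$. We fix one smoothing $G$ of $F$ and replace $F$ by
$$
x\mapsto\lambda\rho(x)\,G\Big(\frac{x}{\lambda\rho(x)}\Big),
$$
where $\rho$ is a regularized minimum of the barycentric coordinates of the simplex. For small $\lambda$ this map is bi-Lipschitz, uniformly in $\lambda$, which gives injectivity and all the estimates at once. The choice of $\rho$ keeps the map homogeneous along the faces of the simplex, so the operation can be repeated there. No Jacobian has to be estimated, and no widths have to be matched.

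Several of the ideas are known. The descending induction over skeleta, and its reduction to diffeomorphisms of spheres, go back to Munkres \cite{Munk}. Rescaling a fixed smoothing and letting its width vary slowly are used in \cite{CDV}. In \cite{OAI} the tubes around edges have linear width near their ends, in order to keep homogeneity at the vertices; our $\rho$ does this for all faces of a simplex of any dimension. Its definition is a multiplicative variant of the regularized maximum \cite[Lemma I.5.18]{Dem}. Like \cite{CDV}, we quote the connectedness of the groups of sense-preserving diffeomorphisms of $\Sp^2$ and $\Sp^3$. We use no lemma of \cite{CDV} or \cite{OAI}.

Section~\ref{Prelim} fixes the notation and Section~\ref{Constr} contains the whole proof of both theorems. Section~\ref{Higher} is a supplement. It shows that the result on $\Sp^2$ can be avoided when $d=3$, that the result on $\Sp^3$ can be avoided when $d=4$, and that both theorems hold for $d\le7$.

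\section{Preliminaries}\label{Prelim}

Smooth means $\mathcal C^\infty$, and homogeneous means positively homogeneous of degree one. We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$. Thus $\eta'$ is a probability density on $[\frac12,1]$.

We use two standard facts without further comment. A bi-Lipschitz map $\R^d\to\R^d$ is onto, because its image is closed and, by invariance of domain, open. A smooth locally bi-Lipschitz homeomorphism between open sets is a diffeomorphism, because its derivative is invertible.

\begin{definition}
A homeomorphism $f:\Omega\to\Delta$ is \emph{locally finite piecewise affine} if it is affine on each simplex of a simplicial complex $\T$ which has union $\Omega$ and is locally finite in $\Omega$.
\end{definition}

Such an $f$ is locally bi-Lipschitz, since $f^{-1}$ is a map of the same kind. Simplices are closed. We write $S^\circ$ and $\partial S$ for the relative interior and boundary of $S\in\T$, and $\Sigma_k$ for the union of the simplices of dimension at most $k$, with $\Sigma_{-1}=\emptyset$.

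Our topological input is the following theorem. It is elementary for $n\le2$, and is due to Smale \cite{Smale} for $n=3$ and to Cerf \cite{Cerf} for $n=4$.

\begin{thm}\label{Iso}
If $1\le n\le4$, every diffeomorphism of $\Sp^{n-1}$ is smoothly isotopic to an orthogonal map.
\end{thm}

\subsection{Rearrangement invariant function spaces}\label{RI}

We need only three properties of the norm of such a space $X$. It is monotone in $|u|$. It satisfies $\|\sum_j u_j\|_X\le\sum_j\|u_j\|_X$ for countable sums, by the Fatou property. Finally, $\|\chi_E\|_X=\varphi_X(\Leb(E))$, where $\varphi_X$ is the fundamental function. For $X=L^p$ we have $\varphi_X(t)=t^{1/p}$.

From now on $X(\Omega)$ and $Y(\Delta)$ are fixed and $\varphi_X(t),\varphi_Y(t)\to0$ as $t\to0$. Put $[u]_X=\|u\|_{L^\infty}+\|u\|_X+\|Du\|_X$. For locally bi-Lipschitz homeomorphisms $g,\tilde g$ of $\Omega$ onto $\Delta$ put
$$
\delta(g,\tilde g)=[\tilde g-g]_X+[\tilde g^{-1}-g^{-1}]_Y .
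$$
This quantity obeys the triangle inequality.

\section{The construction}\label{Constr}

In the first two lemmas we write $x=(y,z)\in\R^k\times\R^n=\R^d$, where $k=0$ is allowed. We begin by smoothing a homogeneous map at unit scale.

\begin{lemma}\label{Cone}
Let $1\le n\le4$ and let $F(y,z)=Ay+h(z)$ be a bi-Lipschitz map of $\R^d$, where $A$ is linear and $h$ is homogeneous and smooth on $\R^n\setminus\{0\}$. Then there is a bi-Lipschitz diffeomorphism of $\R^d$ of the form
\begin{equation}\label{FormG}
G(y,z)=F(y,z)+\psi(z),\qquad \psi(z)=0\ \text{ for }|z|\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
After a linear change of coordinates in the image, $F(y,z)=(y+h_1(z),h_2(z))$. The map $h_2$ is bi-Lipschitz because $(0,h_2(z))=F(-h_1(z),z)$, so it is a diffeomorphism of $\R^n\setminus\{0\}$. Dilating the last $n$ coordinates of the image, we may write
$$
h_2(r\theta)=r\,m(\theta)\,\alpha(\theta),\qquad r\ge0,\quad\theta\in\Sp^{n-1},
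$$
with $m\ge1$ smooth and $|\alpha|=1$. Here $\alpha$ is a diffeomorphism of $\Sp^{n-1}$, with inverse $h_2^{-1}/|h_2^{-1}|$. Let $\alpha_t$ be an isotopy from an orthogonal map $\alpha_0$ to $\alpha_1=\alpha$, and set
$$
P(r\theta)=r\,m(\theta)^{\eta(r)}\,\theta,\qquad Q(r\theta)=r\,\alpha_{\eta(r)}(\theta).
$$
Both maps are linear near $0$. The first maps each ray onto itself with derivative at least $1$, and the second maps each sphere $\{|z|=r\}$ diffeomorphically onto itself. So both are diffeomorphisms of $\R^n$, and $Q\circ P=h_2$ for $|z|\ge1$. Hence
$$
G(y,z)=\big(y+\eta(|z|)h_1(z),\ Q(P(z))\big)
$$
is a diffeomorphism of the form \eqref{FormG}. The matrices $DG$ and $(DG)^{-1}$ depend only on $z$. They are bounded for $|z|\le1$ by compactness, and for $|z|>1$ because $G=F$ there. Thus $G$ is bi-Lipschitz.
\end{proof}

Next we let the scale depend on the point, and allow it to vanish.

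\begin{lemma}\label{Width}
Let $F$ and $G$ be bi-Lipschitz maps of $\R^d$ related by \eqref{FormG}, with $F$ homogeneous. Let $\rho:\R^d\to[0,1]$ be Lipschitz. For $\lambda>0$ define
\begin{equation}\label{Formula}
F_\lambda(x)=F(x)+\lambda\rho(x)\,\psi\Big(\frac{z}{\lambda\rho(x)}\Big),
\end{equation}
where the last term is $0$ if $\rho(x)=0$. There is a constant $C$ such that, for all small $\lambda$, the map $F_\lambda$ is $C$-bi-Lipschitz and $|F_\lambda-F|\le C\lambda$.
\end{lemma}

\begin{proof}
Put $G_0=F$ and $G_s(x)=sG(x/s)=F(x)+s\psi(z/s)$ for $s>0$. All these maps are $L$-bi-Lipschitz for one constant $L$. The map $\psi$ is bounded and Lipschitz, and with $M=\|\psi\|_{L^\infty}+\Lip\psi$ we claim that
\begin{equation}\label{InS}
|G_s(x)-G_t(x)|\le M(s-t)\qquad\text{for }0\le t<s.
\end{equation}
This is clear if $t=0$ or $|z|\ge s$. Otherwise the left side is at most
$$
(s-t)\|\psi\|_{L^\infty}+t\,|z|\Big(\frac1t-\frac1s\Big)\Lip\psi\le M(s-t).
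$$
Now $F_\lambda(x)=G_{\lambda\rho(x)}(x)$, so $|F_\lambda-F|\le M\lambda$. Given $x$ and $x'$, let $s=\lambda\rho(x)$. By \eqref{InS}, the vectors $F_\lambda(x)-F_\lambda(x')$ and $G_s(x)-G_s(x')$ differ by at most $\lambda M\Lip(\rho)\,|x-x'|$. Hence $F_\lambda$ is $2L$-bi-Lipschitz as soon as $\lambda M\Lip(\rho)\le1/(2L)$.
\end{proof}

We now choose the function $\rho$. Let $S\in\T$ have dimension $k$ and let $\pi_S$ be the orthogonal projection onto its affine hull. Put $z_S(x)=x-\pi_S(x)$, and let $\ell_{S,v}(x)$ be the barycentric coordinates of $\pi_S(x)$, indexed by the vertices $v$ of $S$. These are affine functions on $\R^d$. Define
\begin{equation}\label{Rho}
\rho_S(x)=\int_{[1/2,1]^{k+1}}\min_v\big(s_v\,\ell_{S,v}(x)\big)_+\ \prod_v\eta'(s_v)\,ds .
\end{equation}
This function is Lipschitz, satisfies $0\le\rho_S\le\min_v(\ell_{S,v})_+\le1$, and is positive exactly where $\pi_S(x)\in S^\circ$. It is smooth there, because after the substitution $r_v=s_v\ell_{S,v}(x)$ the point $x$ occurs only in the factors $\eta'(r_v/\ell_{S,v}(x))/\ell_{S,v}(x)$. The sets
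$$
N_S(c)=\{x\in\R^d:|z_S(x)|<c\,\rho_S(x)\},\qquad c>0,
$$
are open neighbourhoods of $S^\circ$, and
\begin{equation}\label{Closure}
\overline{N_S(\lambda)}\subset N_S(c)\cup\partial S\qquad\text{for }\lambda<c .
\end{equation}
The next lemma fixes a number $c_S>0$ for each $S$. We write $N_S=N_S(c_S)$, and we call a segment $[a,x]$ with $a\in S$ and $x\in N_S$ an \emph{$S$-segment}.

\begin{lemma}\label{Nbhd}
The numbers $c_S$ can be chosen so that, for all $S,T\in\T$ and every $S$-segment $I=[a,x]$:
\begin{enumerate}[\upshape(i)]
\item $I$ lies in a simplex of $\T$ containing $S$;
\item if neither of $S,T$ contains the other, then $I\cap N_T=\emptyset$;
\item if $S\subsetneq T$, then $z_T$ and $\rho_T$ vanish at $a$ and are affine on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $v$ denotes a vertex of $S$ and $w$ a vertex of $\T$ outside $S$. Suppose that $\xi,\zeta$ are Lipschitz functions on $\R^d$ with $\xi=\ell_{S,v}$ and $\zeta=0$ on $S$. For $x\in N_S(c)$ we have $\pi_S(x)\in S$ and $|x-\pi_S(x)|<c\,\xi(\pi_S(x))$. Therefore
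\begin{equation}\label{Compare}
\xi>2|\zeta|\quad\text{on }N_S(c),\qquad\text{provided }c\,(\Lip\xi+2\Lip\zeta)<1 .
\end{equation}
Let $t_v$ be the function that is affine on each simplex, equals $1$ at $v$, and vanishes at all other vertices and outside $\Omega$; define $t_w$ likewise. These functions are Lipschitz. Choose $c_S$ so that \eqref{Compare} applies to the finitely many pairs
$$
(t_v,0),\qquad(t_v,t_w),\qquad(\ell_{T,v},\ell_{T,w}),
$$
where $T$ runs over the simplices containing $S$ and $w$ over their vertices outside $S$.

(i) Since $t_v(x)>0$ for all $v$, we have $x\in\Omega$, and any simplex containing $x$ contains $S$.

(ii) By (i), $t_w$ vanishes on $N_S$ unless $w$ is one of the vertices just listed. So $t_v>t_w$ on $N_S$ for all $v$ and $w$. Take vertices $v\in S\setminus T$ and $w\in T\setminus S$. The function $t_v-t_w$ is affine on $I$ by (i), and is nonnegative at both ends. On $N_T$ it is negative, by the same inequality with $T$ in place of $S$.

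(iii) The map $z_T$ is affine and vanishes on $T$. Let $w\in T\setminus S$. The inequality $\ell_{T,v}\ge2|\ell_{T,w}|$ holds at $a$ and at $x$, and hence on $I$. Since all the factors $s_v,s_w$ lie in $[\frac12,1]$, the vertices of $S$ may be omitted from the minimum defining $\rho_T$ on $I$. The remaining coordinates $\ell_{T,w}$ vanish at $a$. Thus $\rho_T(a+r(x-a))=r\rho_T(x)$ for $0\le r\le1$.
\end{proof}

By (i), the sets $N_S$ have compact closures in $\Omega$ and form a locally finite family. By (ii), those belonging to simplices of the same dimension are pairwise disjoint.

\begin{definition}
A locally bi-Lipschitz homeomorphism of $\Omega$ onto $\Delta$ is \emph{$k$-admissible} if it is smooth on $\Omega\setminus\Sigma_k$ and is affine on every $S$-segment with $\dim S\le k$.
\end{definition}

\begin{lemma}\label{Induct}
Let $0\le k<d\le4$, let $g$ be $k$-admissible and let $\varepsilon>0$. Then there is a $(k-1)$-admissible map $\tilde g$ with $\delta(g,\tilde g)<\varepsilon$.
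\end{lemma}

\begin{proof}
\step{1}{The form of $g$ along a simplex}
Fix a $k$-simplex $S$. Choose Euclidean coordinates $(y,z)$ with $0\in S^\circ$ and $S\subset\{z=0\}$, and translate the image so that $g(0)=0$. Since $g$ is affine on $S$-segments, we have $g(y,0)=Ay$ on $S$ with $A$ linear, and $g(0,z)=h(z)$ for small $z$ with $h$ homogeneous.

Let $(y,0)\in S^\circ$ and let $z$ be small. The $S$-segments $[(0,0),(y,z)]$ and $[(y,0),(0,z)]$ have the same midpoint, so
$$
g(y,z)=Ay+h(z)=:F(y,z).
$$
Both $g$ and $F$ are affine on the segment from $(y,0)$ to any point $(y,z)\in N_S$. Therefore $g=F$ on all of $N_S$.

The map $F$ is homogeneous and equals $g$ near $0$, so it is bi-Lipschitz on $\R^d$. Near $0$ the set $\Sigma_k$ coincides with $\{z=0\}$, so $h$ is smooth on $\R^{d-k}\setminus\{0\}$.

\step{2}{Smoothing along one simplex}
Take $G$ from Lemma~\ref{Cone}, and take $F_\lambda$ from Lemma~\ref{Width} with $\rho=\rho_S$ and small $\lambda<c_S$. The map $\Phi_S=F^{-1}\circ F_\lambda$ is a bi-Lipschitz homeomorphism of $\R^d$. It is the identity outside $E=N_S(\lambda)$, so it maps $E$ onto $E$. Hence
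$$
g_S=g\circ\Phi_S
$$
is a locally bi-Lipschitz homeomorphism of $\Omega$ onto $\Delta$. It equals $g$ outside $E$. On $N_S$ it equals $F_\lambda(x)=\lambda\rho_S(x)\,G\big(x/(\lambda\rho_S(x))\big)$, which is smooth there.

In the following estimates $C$ does not depend on $\lambda$. The difference $g_S-g$ equals $F_\lambda-F$ on $E$ and vanishes elsewhere. The difference $g_S^{-1}-g^{-1}$ equals $F_\lambda^{-1}-F^{-1}$ on $F(E)$ and vanishes elsewhere. Moreover,
$$
|F_\lambda^{-1}(F(x))-x|\le C|F(x)-F_\lambda(x)|\le C\lambda .
$$
So both differences are bounded by $C\lambda$, and their derivatives are bounded by $C$ and vanish almost everywhere outside $E$ and $F(E)$ respectively. These two sets have measure at most $C\lambda$. Thus
\begin{equation}\label{Error}
\delta(g,g_S)\le C\big(\lambda+\varphi_X(C\lambda)+\varphi_Y(C\lambda)\big)\to0\qquad\text{as }\lambda\to0 .
\end{equation}

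\step{3}{Smoothing along all $k$-simplices}
For each $k$-simplex $S$ choose $\lambda=\lambda_S$ so that $\sum_S\delta(g,g_S)<\varepsilon$. The sets $N_S$ are disjoint and locally finite. Hence the maps $\Phi_S$ combine to a locally bi-Lipschitz homeomorphism $\Phi$ of $\Omega$ onto itself, equal to $\Phi_S$ on $N_S$ and to the identity elsewhere. For $\tilde g=g\circ\Phi$ we have
$$
\tilde g-g=\sum_S(g_S-g),\qquad\tilde g^{-1}-g^{-1}=\sum_S(g_S^{-1}-g^{-1}),
$$
and so $\delta(g,\tilde g)<\varepsilon$.

The map $\tilde g$ is smooth on each $N_S$. A point lying neither in these sets nor in $\Sigma_{k-1}$ is outside $\Sigma_k$, and by \eqref{Closure} we have $\tilde g=g$ near it. Thus $\tilde g$ is smooth on $\Omega\setminus\Sigma_{k-1}$.

Finally, let $I$ be an $R$-segment, where $R\in\T$ and $\dim R<k$. It suffices to show that each $g_S-g$ is affine on $I$. If $R\not\subset S$, this difference vanishes on $I$ by Lemma~\ref{Nbhd}(ii). If $R\subset S$, we use that $g_S-g$, being the last term of \eqref{Formula}, is a homogeneous function of the pair $(z_S,\rho_S)$. It is therefore affine on $I$ by Lemma~\ref{Nbhd}(iii).
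\end{proof}

\subsection{Proof of Theorems~\ref{Core} and~\ref{main}}

By Lemma~\ref{Nbhd}(i), the map $f$ is $(d-1)$-admissible. Apply Lemma~\ref{Induct} for $k=d-1,\dots,0$, each time with $\varepsilon/d$. We obtain a smooth locally bi-Lipschitz homeomorphism $\tilde f$ of $\Omega$ onto $\Delta$, that is, a diffeomorphism, with $\delta(f,\tilde f)<\varepsilon$. This proves Theorem~\ref{main}, and the choice $X=L^p$, $Y=L^q$ gives Theorem~\ref{Core}.\qed

\section{Remark on higher dimensions}\label{Higher}

The bound on the dimension was used only to construct $Q$ in Lemma~\ref{Cone}. All that was needed is the following property.
\begin{enumerate}
\item[$(E_n)$] For every diffeomorphism $\alpha$ of $\Sp^{n-1}$ there is a diffeomorphism $Q$ of $\R^n$ with $Q(r\theta)=r\alpha(\theta)$ for $r\ge1$.
\end{enumerate}
By uniqueness of collars, $(E_n)$ says that every diffeomorphism of $\Sp^{n-1}$ extends to a diffeomorphism of the closed ball, or $\Gamma_n=0$ in the usual notation. This is also true for $n=5,6$, by the theorem of Kervaire and Milnor and the $h$-cobordism theorem; see \cite{KM} and \cite[\S9]{Milnor}. So Section~\ref{Constr} already proves both theorems for $d\le6$.

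One can do without $(E_d)$ as well. The reason is familiar from the obstruction theory of \cite{Munk}: on a noncompact connected manifold, the obstructions at the vertices can be pushed to infinity. We carry this out with the required estimates. We use the disc theorem \cite[Chapter 8, Theorem 3.1]{Hirsch} in the following form: a sense-preserving diffeomorphism of a sphere is isotopic to one that is the identity outside a prescribed open spherical cap.

\begin{prop}\label{Last}
Let $d\ge2$ and assume $(E_n)$ for $1\le n\le d-1$. Then the conclusions of Theorems~\ref{Core} and~\ref{main} hold in dimension $d$. In particular they hold for all $d\le7$.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{Induct} works for $k=d-1,\dots,1$ and gives a $0$-admissible map $g$ with $\delta(f,g)$ as small as we wish. At each vertex $v$ this map induces a diffeomorphism of $\Sp^{d-1}$,
$$
\alpha_v(\theta)=\frac{g(v+r\theta)-g(v)}{|g(v+r\theta)-g(v)|}\qquad(r>0\text{ small}).
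$$
The case $k=0$ works too, provided each $\alpha_v$ is isotopic to an orthogonal map. We arrange this by a small change of $g$.

\step{1}{Twisting along an edge}
Let $S=[v,w]$ be an edge. Choose coordinates $(y,z)\in\R\times\R^{d-1}$ with $v=0$ and $w$ on the positive $y$-axis. Let $\beta$ be a diffeomorphism of $\R^{d-1}$ equal to the identity for $|z|\ge1$. Apply Lemma~\ref{Width} with $F=\id$, $G(y,z)=(y,\beta(z))$ and $\rho=\rho_S$.

For small $\lambda$ the resulting map $F_\lambda$ is the identity outside $N_S(\lambda)$ and is smooth except at $v$ and $w$. By Lemma~\ref{Nbhd}(iii) it is affine on $v$-segments and $w$-segments. Hence $g\circ F_\lambda$ is $0$-admissible once we decrease $c_v$ and $c_w$, which does not affect Lemma~\ref{Nbhd}. Since $g$ is bi-Lipschitz on $\overline{N_S}$, we have $\delta(g,g\circ F_\lambda)\to0$ as in \eqref{Error}.

Near $v$ we have $\rho_S=\kappa y_+$ for a constant $\kappa>0$. So $\alpha_v$ is replaced by $\alpha_v\circ\hat\beta$, where $\hat\beta$ equals $\beta$ in the chart $z/(\lambda\kappa y)$ of the hemisphere $\{y>0\}$ and is the identity elsewhere. The isotopy class of $\hat\beta$ does not depend on $\lambda$. By the disc theorem, any sense-preserving class is obtained from some $\beta$. We can thus make $\alpha_v$ isotopic to an orthogonal map, changing $\alpha_w$ but none of the others.

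\step{2}{Ordering the vertices}
The vertices can be enumerated so that each is joined by an edge to a later one. Indeed, the graph of edges is infinite, connected and locally finite. Removing a finite set of vertices leaves finitely many components, and the finite ones can be added to the set. So the vertices are exhausted by finite sets $\emptyset=V_0\subset V_1\subset\cdots$, each of whose complements has only infinite components. List $V_{j+1}\setminus V_j$ by decreasing distance from the complement of $V_{j+1}$, measured in the graph with $V_j$ removed.

Now treat the vertices in this order, applying Step 1 along an edge to a later vertex, with summable errors. No $\alpha_v$ changes after its turn. Each edge is used at most once, so the twists combine as in Step 3 of Lemma~\ref{Induct}, and each $c_v$ is decreased only finitely often. The result is the required $0$-admissible map.
\end{proof}

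In particular, for $d=3$ one needs only the elementary case $n\le2$ of Theorem~\ref{Iso} and the disc theorem. For $d=4$ one needs Smale's theorem in addition, but not Cerf's.

\end{document}
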